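\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newenvironment{pf}{\par\noindent\emph{Proof}: }{\par\noindent QED.\medskip}
\newcommand{\step}[2]{\bigskip\noindent\textbf{\underline{STEP #1}: #2}\par\smallskip}

\begin{document}
\title{Constructing and Excluding Ideal Whitehead Graphs of Parageometric Outer Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Handel and Mosher asked which graphs are ideal Whitehead graphs of fully irreducible elements of $Out(F_r)$. We study the parageometric case, in which the index inequality is an equality. For connected graphs we find a threshold in the number $\ell$ of valence-one vertices. A connected graph that occurs is a tree with $2r$ vertices and $3\le\ell\le r$. Conversely, there is an absolute constant $c$ such that every tree with $2r$ vertices and $3\le \ell\le r-c$ occurs. A tree with $2r$ vertices and $\ell=r$ occurs precisely when each internal vertex has exactly one neighbor of valence one. The obstruction comes from a counting argument in the attracting lamination. The examples come from a version of Rauzy induction in which intervals are replaced by trees.
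\end{abstract}

\tableofcontents

\section{Introduction}

The singularity indices of a pseudo-Anosov homeomorphism add up to the Euler characteristic of the surface. Masur and Smillie [MS93] showed that, with a few exceptions, this is the only restriction on them. A fully irreducible $\phi\in Out(F_r)$ has a finer singularity invariant, the \emph{ideal Whitehead graph} $IW(\phi)$ of [HM11]. It records which leaves of the attracting lamination are asymptotic. If $\phi$ is nongeometric and the components of $IW(\phi)$ have $n_1,\dots,n_k$ vertices, then $\sum(n_i-2)\le 2r-2$ [GJLL98]. The inequality is strict for \emph{ageometric} $\phi$. For \emph{parageometric} $\phi$ it is an equality, as it is for surfaces.

\subsection{The Question}

\begin{qst}[{[HM11, Question 7]}]
Which graphs, up to isomorphism, are ideal Whitehead graphs of fully irreducible elements of $Out(F_r)$?
\end{qst}

The published realization theorems concern ageometric outer automorphisms. Pfaff [Pf12] showed that exactly eighteen of the twenty-one connected simple graphs with five vertices occur in rank three. She also realized complete graphs, and certain graphs with cut vertices, in every rank [Pf13, Pf15]. Coulbois and Lustig [CL15] realized every list $(n_i)$ satisfying the strict inequality.

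We consider connected graphs, as in [Pf12], but in the parageometric case and in all ranks. To reserve the word ``leaf'' for laminations, we call a valence-one vertex a \emph{tip} and its edge \emph{pendant}. Other vertices are \emph{internal}. A tree is a \emph{corona} if each internal vertex is adjacent to exactly one tip. A graph is \emph{achieved in rank $r$} if it is $IW(\phi)$ for some parageometric $\phi\in Out(F_r)$.

\begin{thm}\label{T:Main}
There is a constant $c$ such that the following hold for all $r\ge3$.
\begin{itemize}
\item[(1)] A connected graph achieved in rank $r$ is a tree with $2r$ vertices. It has at least $3$ and at most $r$ tips.
\item[(2)] Every tree with $2r$ vertices that has at least $3$ and at most $r-c$ tips is achieved in rank $r$.
\item[(3)] A tree with $2r$ vertices and exactly $r$ tips is achieved in rank $r$ if and only if it is a corona.
\end{itemize}
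\end{thm}

Part (2) places no restriction on the valences or the shape of the tree. By part (1), a tree without valence-two vertices, such as a trivalent tree, is never achieved. We also obtain a restriction on disconnected graphs.

\begin{thm}\label{T:Euler}
If $\phi$ is parageometric, then $\chi(IW(\phi))\ge1$. If equality holds, then at most half of the vertices of $IW(\phi)$ are tips.
\end{thm}

We have not tried to make $c$ small. We do not decide the trees having more than $r-c$ and fewer than $r$ tips, and we prove no realization theorem for disconnected graphs.

\subsection{Outline of Document}

Section \ref{S:Forks} shows that all long-range branching in a parageometric attracting lamination comes from asymptotic leaves. In symbolic dynamics this property is called being eventually dendric [DP21]. Related tree structures appear in [CM17] and [GhL22]. Section \ref{S:Count} deduces the counting inequality behind Theorem \ref{T:Euler}.

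Sections \ref{S:Diagrams} and \ref{S:Loops} attach to a tree $W$ a finite set of ``diagrams'' connected by moves. We show that a loop of moves in which every letter wins achieves $W$. The idea of finding representatives as loops in such an automaton is from [Pf12]. The moves extend Rauzy induction [Ra79], in the form used for linear involutions [DN90, BL09]. Section \ref{S:Active} gives three ways to make a letter win, and Section \ref{S:Procedure} builds a diagram in which one of them applies to every letter. Sections \ref{S:Un} and \ref{S:Ach} complete the proofs.

\section{Preliminary Definitions}

We use the train track terminology of [BH92]. Let $f:G\to G$ be a train track homotopy equivalence with primitive transition matrix, where $\pi_1G=F_r$. A \emph{leaf} is a line, in $G$ or in the universal cover $\tilde G$, all of whose finite subpaths occur in iterated images of edges. Subpaths of leaves are \emph{leaf paths}. The set $\Lambda$ of leaves is a minimal lamination [BFH97]. It has no periodic leaf, since an automorphism cannot send an element to a conjugate of a proper power of itself.

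\begin{df}
A \emph{fork} is a pair of distinct leaves in $\tilde G$ with a common end. They meet in a ray, whose initial point is the \emph{cusp}. Let $\tilde A$ be the graph whose edges are the leaves belonging to forks and whose vertices are the ends of these leaves. The group $F_r$ acts freely on $\tilde A$. The quotient $A$ is the \emph{asymptotic graph} of $f$.

A ray $R$ in $G$ is \emph{special} if $aR$ and $bR$ are leaf paths for two different edges $a,b$.
\end{df}

Suppose that $f$ represents a nongeometric fully irreducible $\phi$, and pass to a rotationless power. Each lift of $f$ with at least three attracting fixed points in $\partial F_r$ determines a connected graph. Its vertices are these points and its edges are the leaves joining them. The union of these graphs, modulo $F_r$, is $IW(\phi)$ [HM11]. Thus $IW(\phi)\subset A$.

Write $T_+$ and $T_-$ for the attracting and repelling trees of $\phi$. We use the following known facts.

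\begin{description}
\item[(F1)] [GL95, GJLL98; see also CH12, HM11] The action on $T_+$ is free. Orbits of branch points correspond to components of $IW(\phi)$, and the valence of a branch point is the number $n_i$ of vertices of its component. One has $\sum(n_i-2)\le2r-2$, with equality if and only if $\phi$ is parageometric.

\item[(F2)] [HM07] If $\phi$ is parageometric, then $\phi^{-1}$ is ageometric. Some power of $\phi$ has a train track representative $f:G\to G$ with a Nielsen path $\alpha\bar\beta$, where $\alpha$ and $\beta$ are legal and each has the same length as $G$ in the eigenmetric. Joining corresponding points of $\alpha$ and $\beta$ by segments gives a foliated complex, the \emph{wedge model}. The leaves of its foliation are trees.

\item[(F3)] [LL03, CHL08, KL14] There is a continuous equivariant map $\mathcal Q$ from the leaves in $\tilde G$ to the metric completion of $T_-$. Two distinct leaves have the same image if and only if they lie in the same component of $\tilde A$.

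\item[(F4)] [Ka14, Proposition 4.4] Let $r\ge3$. An element of $Out(F_r)$ without periodic conjugacy classes is fully irreducible if it has a train track representative with primitive transition matrix and connected local Whitehead graphs. (This is a variant of the criterion in [Pf12].)
\end{description}

\section{Forks and Special Rays}\label{S:Forks}

\begin{df}
Let $\mathcal F$ consist of finitely many $F_r$-orbits of forks, each preserved by $f$. We say that $\mathcal F$ \emph{zips} $f$ if the following hold.
\begin{description}
\item[(Z1)] No cusp of a fork in $\mathcal F$ is sent by $\tilde f$ to the cusp of the image fork.
\item[(Z2)] For $N\ge1$ and $x\in\tilde G$, form the graph with vertex set $\tilde f^{-N}(x)$ that has an edge for each fork in $\mathcal F$ whose leaves pass through two different points of this set. This graph is a tree.
\end{description}
\end{df}

Both conditions pass to powers. We may therefore assume that the map $Df$ on directions at vertices satisfies $Df\circ Df=Df$. Each fixed turn taken by $\Lambda$ then determines a leaf fixed by $f$. Let $\mathcal F^+$ consist of $\mathcal F$ and the forks determined by two such turns with a common direction.

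\begin{lem}\label{L:Special}
Suppose that $\mathcal F$ zips $f$. Then there are finitely many special rays, and every edge of $\tilde A$ belongs to a fork in $\mathcal F^+$. In particular $A$ is finite. Furthermore:
\begin{itemize}
\item[$(*)$] If $J$ is sufficiently long and $aJ,bJ$ are leaf paths with $a\ne b$, then $J$ is an initial segment of a unique special ray $R$, and $aR,bR$ are leaf paths.
\end{itemize}
\end{lem}

\begin{pf}
Let $J$ be a nontrivial leaf path. Call edges $a',b'$ \emph{linked} if the leaves of some fork in $\mathcal F^+$ reach its cusp along $a'$ and $b'$ and then both follow $J$. We claim that if $aJ$ and $bJ$ are leaf paths, then $a$ and $b$ are joined by a chain of linked pairs.

Lift $J$ to $\tilde G$, with initial vertex $v_0$. Take $N$ large compared with the length of $J$, and put $\pi=\tilde f^N$. Choose leaves $L_a,L_b$ whose $\pi$-images contain $aJ,bJ$. For $x\in J$, let $P(x)$ be the path in the tree of (Z2) from the point of $L_a$ to the point of $L_b$. Along an open edge of $J$, the sequence of forks in $P(x)$ is constant. As $x$ tends to a vertex $v$, discard the forks whose cusps lie over $v$. What remains is a walk in the tree over $v$ that repeats no edge. It is therefore $P(v)$.

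Over the first edge of $J$ we obtain a sequence of leaves from $L_a$ to $L_b$. Consecutive leaves either form a fork in $\mathcal F$ or pass through a common point. Consider two consecutive leaves whose images reach $v_0$ along different edges $a',b'$.

If they form a fork, then $v_0$ is the cusp of the image fork. By (Z1), the image of the original cusp is far from $v_0$. So this fork is never discarded along $J$, and $a',b'$ are linked.

Otherwise the two leaves arrive at a vertex of $\tilde G$ along different edges and leave it along the same edge $E$. The path $\pi(E)$ is longer than $J$. Following $P(x)$ edge by edge shows that $E$ has a point over each $x\in J$. So $J$ is an initial segment of $f^N(E)$ and, as $N$ is large, of the fixed ray in the direction $Df(E)$. The two turns map to fixed turns, and again $a',b'$ are linked. This proves the claim.

Consequently every special ray is the common ray of a fork in $\mathcal F^+$. There are finitely many of these, and long initial segments distinguish them. This gives $(*)$.

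Finally, suppose that a leaf $L$ shares an end with another leaf. Let $R$ be the longest special ray of $L$ going to that end, and let $a$ precede it. Then $L$ is the only leaf containing $aR$. By the claim, $L$ belongs to a fork in $\mathcal F^+$.
\end{pf}

\begin{lem}\label{L:Para}
If $\phi$ is parageometric, then a power of $\phi$ has a representative zipped by one orbit of forks. Its asymptotic graph is $IW(\phi)$.
\end{lem}

\begin{pf}
Take $f,\alpha,\beta$ as in (F2), with expansion factor $\mu$ and with $G$ of length $1$. After passing to a power, extend lifts of $\alpha$ and $\beta$ to leaves fixed by one lift of $f$. These leaves form a fork satisfying (Z1).

The map $f^N$ identifies the terminal segments of $\alpha$ and $\beta$ of length $1-\mu^{-N}$. Let $G'$ be obtained by folding these segments together. By (F2), the pairs of points being identified form no cycles. So $G'$ has length $\mu^{-N}$. The induced surjection $G'\to G$ multiplies lengths by $\mu^N$ and is therefore bijective on edges, after subdivision. It identifies no vertices either, because $G'$ has rank at least $r$. Thus the fork accounts for all identifications made by $\tilde f^N$, and (Z2) holds.

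Every fork in $\mathcal F^+$ consists of edges of $IW(\phi)$. Hence $A=IW(\phi)$ by Lemma \ref{L:Special}.
\end{pf}

\section{A Counting Inequality}\label{S:Count}

\begin{prop}\label{P:Count}
Let $A$ be the asymptotic graph of a zipped map.
\begin{itemize}
\item[(1)] If $\chi(A)\le0$, then every vertex of $A$ has valence two.
\item[(2)] If $\chi(A)=1$, then at most half of the vertices are tips. If exactly half are tips, then each internal vertex is adjacent to exactly one tip.
\end{itemize}
\end{prop}

\begin{pf}
Let $A$ have $s$ internal vertices, $\ell$ tips, and $m$ non-pendant edges. Put $\chi=\chi(A)=s-m$ and
\[Q=\sum_v(\mathrm{val}(v)-1)=2m+\ell-s.\]

\emph{A track carrying $\Lambda$.} The Rauzy graph $\Gamma_n$ has a vertex for each leaf path of length $n$ and an edge for each leaf path of length $n+1$, both taken up to reversal. By $(*)$, for large $n$ its branching vertices are the initial segments of special rays. It follows that $\Gamma_n$ has $Qn/2+O(1)$ edges.

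Fix a large number $B$, and consider two branching vertices joined by an unbranched path of length at most $B$, possibly zero. Their special rays overlap along a path of length at least $n-B$. If they overlap in the same direction and $n$ is large, then one ray is a tail of the other. Overlaps in opposite directions occur only for a set of $n$ of density zero. Indeed, two nearby values of $n$ with the same rays and the same offset would give a long leaf path of small period. Choose a large $n$ outside this set.

The special rays with a common tail now span a tree of bounded size in $\Gamma_n$. Separate the incoming strands of each such tree so that they all merge at one vertex, and erase the valence-two vertices. The result is a graph $\tau$, whose edges we call \emph{branches}. Each branch has length at least $B-O(1)$.

The directions at a vertex of $\tau$ consist of one \emph{trunk} and several \emph{slots}. Leaves pass through vertices from a slot to the trunk or conversely. A branch is \emph{large} if both of its ends are trunks and \emph{small} if both are slots. The following properties hold.

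\begin{description}
\item[(T1)] The vertices $x$ of $\tau$ are the internal vertices of $A$, and the slots at $x$ are the ends of edges of $A$ at $x$. The corresponding leaves enter $x$ through these slots and continue along a common ray $R_x$.
\item[(T2)] If two leaves enter $x$ through different slots, their common continuation is an initial segment of $R_x$.
\item[(T3)] For a non-pendant edge of $A$, call the part of its leaf between its two slots a \emph{connection}. No connection consists of a single branch.
\end{description}

Property (T1) holds by construction and (T2) is $(*)$. For (T3), fix a segment of the leaf $L$ that extends far on both sides of the starting points of all its special rays. As $L$ is not isolated, this segment lies in a segment $J$ of $L$ having two extensions on one side, say the left. By $(*)$, either the extension of $J$ to the right in $L$ still has two left extensions, or its extension to the left in $L$ has two right extensions. So such segments exist in every greater length. The one of length $n$ gives an interior vertex of the connection.

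Each connection has length $n+O(1)$.

\emph{Splitting.} Let a large branch join $x$ to $y$. Suppose $R_x$ leaves it through the slot $j$ of $y$, and $R_y$ leaves it through the slot $i$ of $x$. By (T1) and (T2), every leaf crossing the branch uses $i$ or $j$. Delete the branch. Move the branch end at $j$ to the trunk of $x$, move the branch end at $i$ to the trunk of $y$, and join $i$ to $j$ by a new small branch.

The new track carries $\Lambda$ and satisfies (T1)--(T3). Every other branch persists and is crossed by connections the same number of times as before.

\emph{Claim: every branch $\beta$ is crossed by connections at least $2-\chi$ times.} Split large branches other than $\beta$ for as long as possible. By minimality each $R_x$ reaches $\beta$. The number of branches it crosses before doing so, summed over $x$, drops at each split. So the process ends. There is always a large branch, since otherwise following trunks would give an eventually periodic leaf. We may thus assume that $\beta$ is the only large branch.

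The other $s-2$ trunks are then joined to slots. This leaves $(Q+s)-(s-2)=Q+2$ slots on small branches. Since $A$ has $m+\ell$ edges, at least $Q+2-m-\ell=2-\chi$ connections both begin and end with a small branch. By (T3), such a connection enters a slot after its first branch. It then leaves each vertex by the trunk until it has crossed a large branch, and it cannot meet another small branch before that. This proves the claim.

Comparing lengths in the original $\tau$ and letting $n\to\infty$ gives
\begin{equation}\label{E:Count}
(2-\chi)\,Q\le 2m.
\end{equation}

If $\chi\le0$, then (\ref{E:Count}) gives $Q\le m$, that is, $\ell\le\chi$. So $\ell=\chi=0$ and all valences are two.

If $\chi=1$, then (\ref{E:Count}) says $\ell\le s$. When $\ell=s$, the total length of the connections exceeds the length of $\tau$ by an amount bounded independently of $B$. For large $B$, each branch is therefore crossed exactly once. At a vertex adjacent in $A$ to $k$ tips, exactly $k$ of the crossings at its slots continue into the trunk. Hence $k=1$.
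\end{pf}

\section{Tree Diagrams and Moves}\label{S:Diagrams}

From now on $W$ is a tree with $2r$ vertices, where $r\ge3$.

\begin{df}
Choose an edge $yy'$ of $W$ and replace it by two edges $yd$ and $y'd'$. The new vertices $d,d'$ are \emph{holes}. Call the resulting forest $\hat W$. Partition its $2r$ edges into pairs, called \emph{letters}, and match the ends of the two edges in each pair.

We write $(xx'\,|\,zz')$ for the letter that pairs $xx'$ with $zz'$ and matches $x$ with $z$. Its two \emph{nodes} are new edges $xz$ and $x'z'$, each the \emph{twin} of the other. Let $H$ be the graph formed by the vertices of $\hat W$ and all the nodes.

These data form a \emph{diagram} if $H$ has two components, one containing each hole. The components are called \emph{rows}. Counting edges shows that they are trees. We do not distinguish diagrams that differ by interchanging the names of the holes.
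\end{df}

We root each row at its hole, so that each node has a \emph{near} end and a \emph{far} end. Each of these is an end of an edge of $\hat W$.

A letter is \emph{straight} if its nodes are in different rows and their near ends belong to the same edge. It is \emph{nested} if one node lies beyond the other and the two outer ends belong to the same edge. The \emph{interior} of a nested letter is the component between its nodes when both are deleted. The path joining the two nodes is the \emph{axis} of the interior.

\begin{df}
Choose a hole $d$. The letter $a$ containing $yd$ is the \emph{winner}. Let $\nu_a$ be its node at $y$. Choose a node $\nu$ in the other row, not incident to $d'$, with near end $z$. Let $\sigma$ be the part of that row on the near side of $\nu$. We require that $\nu_a$ not lie in $\sigma$, and that $z=y$ if $\nu=\nu_a$.

The \emph{move} first exchanges the entries $y$ (in $yd$) and $d'$ in the letters. It then exchanges $d'$ with the entry at the near end of $\nu$. The nodes of $\sigma$ are the \emph{losers}, and the vertices of $W$ in $\sigma$ are said to \emph{move}.
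\end{df}

The result is a diagram for $W$. In terms of $H$, the subtree $\sigma$ is cut off and inserted between $y$ and $\nu_a$. Letters and nodes keep their identities through a move.

We write a row as a word that starts at the hole. Lower-case letters denote nodes, and capitals denote subtrees with marked entrance and exit vertices. A bar denotes reversal. Anything off the displayed path is absorbed into the subtrees. We use three forms of the move:
\begin{align*}
(aU,\ \sigma VaZ)&\to(aU,\ V\sigma aZ) &&\text{if $a$ is straight},\\
(aXaZ,\ \sigma V)&\to(aXa\bar\sigma Z,\ V)&&\text{if $a$ is nested},\\
(aXaZ,\ \sigma V)&\to(aX\sigma aZ,\ V)&&\text{if $a$ is not nested}.
\end{align*}
In the first form $V$ may be empty. The move is then a \emph{twist}, and it returns the same diagram.

The \emph{class} of a diagram consists of the diagrams on loops of moves through it. A letter is \emph{active} if it wins in some such loop. To prove that a letter is active, we may follow it to any diagram in the class.

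A move can be \emph{interrupted} at any intermediate node on the path from $d'$ to $\nu$. It is the composite of the move that cuts at this node and a second move with the same winner. Inserting a twist between the two gives the following observation.

\begin{lem}\label{L:Interrupt}
Interrupt a move of a loop at a node of a letter $q$. If $q$ is straight in the intermediate diagram, then $q$ is active.
\end{lem}

\section{Representative Loops}\label{S:Loops}

\begin{prop}\label{P:Loop}
Suppose that $W$ is not a path and has a diagram in which every letter is active. Then $W$ is achieved in rank $r$.
\end{prop}

\begin{pf}
By concatenating powers of loops, we obtain a loop in which every letter wins and every node returns to itself.

\emph{The map.} Associate to a diagram the rose with one petal for each letter. Its directions are the nodes, and we declare the two rows to be its gates. Each oriented edge $\gamma$ of $W$ gives a legal path $w_\gamma$. This path has two petals if $\gamma=yy'$ and one otherwise.

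A move defines a homotopy equivalence $g$ from the new rose to the old one. Orient the winner $a$ from $y$ to $d$, and prefix $a$ to each oriented petal whose initial direction is a loser. This map respects the two gates and sends petals to legal paths. The two exchanges defining the move give, for each edge $\gamma$ from $v$ to $v'$,
\begin{equation}\label{E:Word}
g(w^{\mathrm{new}}_\gamma)=P_v\,w_\gamma\,\bar P_{v'},
\end{equation}
where $P_v=a$ if $v$ moves and $P_v$ is trivial otherwise. The loop thus defines a train track map $f$ on a rose $G$. It satisfies (\ref{E:Word}) with legal paths $P_v$, which are nontrivial for the vertices that move at some time.

\emph{The transition matrix is primitive.} The image of a petal under each $g$ crosses that petal. So a nonempty invariant set of petals contains the winner whenever it contains a loser. When the winner changes, the previous winner loses. As every letter wins, the invariant set contains every petal. The matrix is therefore irreducible, and its diagonal is positive.

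\emph{Every internal vertex $v$ moves.} If not, the number of vertices that $v$ separates from the hole of its row never decreases. It increases whenever the node $\nu_a$ of a winner lies beyond $v$. So in a loop this cannot happen. But then the letter of a node beyond $v$ never wins.

By (\ref{E:Word}), $Df$ identifies all the nodes at an internal vertex. It is therefore constant on each row, and there is exactly one fixed turn.

\emph{The leaves.} Each $w_\gamma$ is a leaf path; for $\gamma=yy'$ it appears in the image of a petal under the first move. By (\ref{E:Word}), the paths $f^N(w_\gamma)$ are nested. Their union is a leaf $L_\gamma$, provided we continue it through the fixed turn at any tip that never moves. At an internal vertex $v$, the leaves $L_\gamma$ arrive through distinct nodes and share the ray $\bar P_v f(\bar P_v)f^2(\bar P_v)\cdots$. We obtain a locally injective map $W\to A$.

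Order the edges at each internal vertex. Let $\mathcal F$ consist of the translates of the forks formed by consecutive edges. Condition (Z1) holds because internal vertices move.

To check (Z2), first consider a single move. A fiber of $\tilde g$ with more than one point is indexed by the losers together with $\nu_a$. In the new diagram these nodes form a subtree of $H$. Its internal vertices are the internal vertices of $W$ that have just moved. The forks at such a vertex join its nodes in a path, and no other fork joins two points of the fiber. So the graph on the fiber is a tree. For a composite of moves, the graph on a fiber is obtained from a tree by replacing vertices with trees. Hence $\mathcal F$ zips $f$.

As there is only one fixed turn, $\mathcal F^+=\mathcal F$. By Lemma \ref{L:Special}, the map $W\to A$ is onto. So $A$ is connected and has a vertex of valence at least three. By Proposition \ref{P:Count}(1), $A$ is a tree. A locally injective map between trees is injective, so $A\cong W$.

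\emph{Full irreducibility.} A periodic conjugacy class is represented by a concatenation of indivisible periodic Nielsen paths [BH92]. Each periodic point of $f$ has exactly two periodic directions and so determines one leaf. The leaves at the two ends of an indivisible periodic Nielsen path form a fork. A periodic conjugacy class would therefore give a nontrivial element of $F_r$ preserving a component of $\tilde A$. This is impossible, since these components are finite.

The nodes at an internal vertex have a common neighbor in the local Whitehead graph, namely the initial direction of their common ray. Each row thus lies in one component of that graph, and any taken turn joins the two rows. So the graph is connected. By (F4), $f$ represents a nongeometric fully irreducible $\phi$.

By (\ref{E:Word}), a single lift of $f$ fixes all the leaves in a lift of $W$. Hence $IW(\phi)=A\cong W$. Since $W$ has $2r$ vertices, $\phi$ is parageometric by (F1).
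\end{pf}

\section{Making Letters Win}\label{S:Active}

A \emph{package} is a subtree $X$ of $H$ whose entrance $x$ and exit $x'$ are the ends of an edge of $W$, called its \emph{handle}. Its \emph{axis} is the path in $X$ from $x$ to $x'$. To \emph{put $X$ on} an edge $vv'$ of $W$ is to form the letter $s=(vv'\,|\,xx')$. This creates the path $v\,sXs\,v'$ in $H$. The interior of any nested letter is a package of this kind.

\begin{df}
Let $C$ be a subtree of $W$ that is not a path, and let $e_0$ be a terminal edge of $C$. A diagram is \emph{standard}, with \emph{center} $C$, if every other edge of $C$ carries a package and the rows have the form
\[(pU,\ eYeBpT).\]
Here $Y$ and $B$ are packages, and the handle of $B$ is the edge $yy'$. The straight letter $p$ pairs one half of this edge with $e_0$, and $T$ is entered at the terminal vertex of $e_0$. The nested letter $e$ pairs the other half with the handle of $Y$.
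\end{df}

\begin{lem}\label{L:Rearrange}
In a standard diagram the following hold.
\begin{itemize}
\item[(1)] The letters $p$ and $e$ are active, as is every nested letter in the first row. Within the class, the interior of such a letter can be exchanged with $Y$.
\item[(2)] Within the class, we may choose any terminal edge as $e_0$. We may also permute $Y$, $B$ and the packages on $C$ arbitrarily, and prescribe the directions of all of them except the one in position $B$.
\end{itemize}
\end{lem}

\begin{pf}
Let $s$ be nested, with interior $X$. Moves with winners $e,s,p$ give
\begin{equation}\label{E:Three}
\begin{aligned}
(pUsXsF,\ eYeBpT)&\to(sXsF,\ eYe\bar UpBpT)\\
&\to(sXsUe\bar YeF,\ pBpT)\\
&\to(sUe\bar YeF,\ pBp\bar XsT).
\end{aligned}
\end{equation}
The last diagram is standard, with $(X,Y,B)$ replaced by $(\bar Y,B,\bar X)$. Three repetitions form a loop. A single move with winner $p$ and $\sigma=eY$ interchanges $Y$ and $B$, and two such moves form a loop. This proves (1) and gives all permutations in (2).

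Now take $s$ on a terminal edge $e_1$ of $C$. Interrupt the second move of (\ref{E:Three}) at the second node of $e$. The result is
\[(e\bar UpBpT,\ sXs\bar YeF),\]
which is standard with $e_1$ in place of $e_0$. The package $Y$ has been reversed.

Let $e_2$ be a third terminal edge. Exchange $Y$ with the package on $e_2$, and change back from $e_1$ to $e_0$. Compared with the direct exchange, this reverses both packages. Conjugating by permutations, we can reverse any two packages.
\end{pf}

\begin{lem}\label{L:Axis}
In a standard diagram, let $X$ be $Y$, $B$, or the interior of a nested letter containing no vertex of $C$. A letter $q$ with one node on the axis of $X$ and the other outside $X$ is active.
\end{lem}

\begin{pf}
Use Lemma \ref{L:Rearrange} to bring $X$ to position $Y$, with the other node of $q$ in the first row. We can reverse $X$ without changing that row. For one of the two directions, $q$ is straight. Apply Lemma \ref{L:Interrupt} to the twist with winner $p$.
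\end{pf}

The next lemma handles long chains of letters with only two auxiliary packages. It is the reason that $c$ does not depend on the valences of $W$.

\begin{lem}\label{L:Conveyor}
Suppose that a standard diagram has first row $pUq_1ZbXbF$, with $b$ nested. Let $m\ge2$, and suppose that nodes of letters $q_2,\dots,q_m$ cut off disjoint side branches $M_2,\dots,M_m$ from $U$ or $T$. Put $M_1=Z$ and $M_{m+1}=M_0=F$.

For $1\le i\le m$, suppose that $q_i=(z_iy_i\,|\,h_i\lambda_i)$. Here $h_iz_i$ is the node entering $M_i$, the vertex $y_i$ is the exit of $M_{i+1}$, and $\lambda_i$ is a tip. Then:
\begin{itemize}
\item[(1)] All the $q_i$ are active.
\item[(2)] Let $q=(zt\,|\,w\lambda)$, with $\lambda$ a tip. Suppose that the path from the entrance to the exit of some $M_i$ crosses the node $zw$ from $z$ to $w$. If $t$ lies outside $M_i$, $M_{i-1}$, $X$ and $Y$, then $q$ is active.
\end{itemize}
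\end{lem}

\begin{pf}
Apply (\ref{E:Three}) with $s=b$, and interrupt the second move at $q_1$. Renaming $\bar Y$ as $Y$, we reach the first diagram below. Then make moves with winners $q_1,e,b$:
\begin{align*}
(q_1Vq_2M_2q_1\lambda_1,\ \ bXbZeYeF)
&\to(q_1Vq_2M_2\,bXbZ\,q_1\lambda_1,\ \ eYeF)\\
&\to(bXbZq_1\lambda_1,\ \ eYe\bar M_2q_2\bar Vq_1F)\\
&\to(bXbM_2\,e\bar Ye\,Zq_1\lambda_1,\ \ q_2\bar Vq_1F).
\end{align*}
The last diagram has the same form as the first. The subtrees $M_2$ and $Z$ have taken the places of $Z$ and $F$, and $F$ now hangs from $h_1$. So these three moves permute the $M_i$ cyclically, permute the $q_i$ cyclically, and reverse $Y$. Repeating them gives a loop in which every $q_i$ wins.

For (2), wait until $M_i$ is in the place of $Z$, and interrupt the first move at $zw$. Only $X$, $M_i$, $Y$ and $M_{i-1}$ were in the row being cut. So the node $t\lambda$ is in the other row, with near end $t$. Thus $q$ is straight and Lemma \ref{L:Interrupt} applies.
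\end{pf}

\section{Procedure for Building a Diagram}\label{S:Procedure}

\begin{prop}\label{P:Build}
There is a constant $c$ such that, if $W$ has $\ell$ tips and $3\le\ell\le r-c$, then $W$ has a diagram in which every letter is active.
\end{prop}

The proof takes up this section. Throughout, $O(1)$ denotes a quantity with an absolute bound, and $r-\ell$ is large compared with all such bounds. For an internal vertex $v$, let $\theta(v)$ be the number of adjacent tips. Then
\begin{equation}\label{E:Surplus}
\sum_v(1-\theta(v))=2(r-\ell).
\end{equation}

We form the letters in stages. After forming a letter we delete its two edges and contract its two nodes. A vertex of the remaining graph therefore stands for a subtree of $H$.

One operation recurs. Let $a\to x$ and $x'\to b$ be edges pointing the same way along a path or cycle. To \emph{cut} at them is to form $(ax\,|\,bx')$. This closes the part from $x$ to $x'$ into a separate cycle, and merges $a$ with $b$.

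\step{1}{THE CENTER AND THREE GROUPS}

Consider a component of the complement of an edge of $W$, rooted at that edge. Partition its internal vertices into descending paths, each ending at a vertex without internal children. Call a path \emph{mixed} if its lowest vertex has $\theta\ge2$ and some other vertex has $\theta=0$. The \emph{weight} of the component is the minimum, over all such partitions, of
\[\sum_v|\theta(v)-1|-2\cdot\#\{\text{mixed paths}\}.\]
The weight is nonnegative.

Call a path \emph{bare} if its interior vertices have valence two. Each bare path joining two vertices of valence at least three has two sides. Direct it toward a side of greater or equal weight. Choose a vertex $u$ of valence at least three with no outgoing path, and root $W$ at $u$. Give $u$ the weight $|\theta(u)-1|$.

Each component of $W-u$ begins with a maximal bare path. By the choice of $u$, the part beyond this path weighs at most as much as $u$ and the other components together.

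If the bare path of the heaviest component has more than $300$ edges, cut at its $200$th and its next-to-last edges. Call the resulting cycle the \emph{bare cycle}, and take its length as its weight. Now each component has at most half of the total weight, up to $O(1)$. Repeatedly combine the two lightest until three \emph{groups} remain. The same bound holds for each group.

Choose a subtree $C\ni u$ of $W$ with at most $400$ edges, meeting all three groups, with the following properties.
\begin{itemize}
\item Some vertex of a group has $\theta=0$ and lies outside $C$.
\item Each group containing a vertex with $\theta=0$ has an \emph{arm}. This is a descending path of four edges of $C$ in that group, or three edges if the group has depth three. At least $110$ edges of $C$ lie neither on the arm nor below its first edge.
\end{itemize}

If a cut was made, put the first $150$ edges of the bare path in $C$, and use the last four of these as the arm of their group. Start all other arms at $u$. If no cut was made, the complement of each group has large weight and hence many edges. So $C$ exists in either case.

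\step{2}{CYCLES}

Take partitions realizing the weights and delete the vertices of $C$ from them. A path has \emph{level} zero if it is attached to $C$. Otherwise its level is one more than the level of the path it is attached to.

In each group having a level-zero path with at least two vertices, call one such path \emph{distinguished}. At least one group has one, by the first property of $C$. In a group without one, every internal vertex outside $C$ is adjacent to $C$.

From every other path, remove vertices from the top for as long as they have $\theta\ge1$. The removed vertices are \emph{loose}. What remains of the path, if anything, is a \emph{piece}. The top of a piece has $\theta=0$, and its bottom has $\theta\ge1$.

In each group form up to three families: the distinguished path, the pieces of even level, and the pieces of odd level. Order each family cyclically. Let $z$ be the top of a member, $t$ the parent of $z$, and $w\lambda$ a pendant edge at the bottom of the next member. Form the \emph{junction} $(zt\,|\,w\lambda)$, with \emph{target} $t$.

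Each family becomes a cycle, which we direct upward along its members. It crosses each junction node from $z$ to $w$. \emph{A target lies in the same group or equals $u$, and it never lies on the cycle of its own junction.} Including the bare cycle, there are at most ten cycles.

A vertex of a cycle is a \emph{host} if it still has a pendant edge. A \emph{run} is a maximal sequence of consecutive non-hosts.

\step{3}{PACKAGES}

To \emph{pack} a cycle, designate one edge as the handle and call the others \emph{sockets}. Once packages have been put on the sockets, the cycle becomes a package whose axis goes once around it. To \emph{isolate} a vertex of a cycle, cut so that it and its successor form a cycle with one edge, and pack that cycle. A package is \emph{blank} if it has no sockets and no unused pendant edges.

\emph{(a)} Pack every cycle with at most $10^4$ edges. Call the others \emph{long}.

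Each distinguished cycle supplies a package $\Omega$. If the cycle is packed, $\Omega$ is that package, and we take as its handle the edge leaving the junction. If the cycle is long, we obtain $\Omega$ by isolating the junction vertex. We then also isolate the vertex merged by that cut. In both cases the axis of $\Omega$ begins at $w$ with the junction node.

If the bare cycle is long, isolate the vertex containing the node of its original cut.

\emph{(b)} We next make $1000$ blanks. By (\ref{E:Surplus}), the long cycles have at least $2(r-\ell)-O(1)$ more vertices than pendant edges. Hence one of two things happens. Either the runs of length at least two have large total length, or many runs of length one are followed by a host with exactly one pendant edge.

In the first case, cut out the last two vertices of a run as a blank, and repeat until there are $1000$. In a cycle without hosts, use any two consecutive vertices. In the second case, the blanks are made in (d).

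\emph{(c)} If a long cycle now has fewer than six hosts, isolate them all. Call what remains a \emph{pure} cycle, and declare one of its edges a socket.

\emph{(d)} In the other long cycles we use \emph{units}. These are disjoint intervals, each ending at a host, that together contain all the hosts. Begin with each host as its own unit.

In each of these cycles, choose three pairwise nonconsecutive hosts, add the preceding vertex to each, and color these units $1,2,3$. In the second case of (b), also form $1000$ units, each consisting of a run of length one and a following host with one pendant edge. Give each of them a color of its own. Color the remaining units with $1,2,3$ so that consecutive units have different colors.

Order the units of each color in each cycle cyclically. Let $y\to z$ be the edge entering a unit. Let $h\lambda$ be a pendant edge at the last host of the preceding unit of that color, as near the exit as possible. Form the \emph{link} $(zy\,|\,h\lambda)$. Each color becomes a cycle, which we pack.

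Every junction node in a unit lies on the resulting axis. This is because the top of a piece has no pendant edge, and the cuts in (b) were made immediately before hosts.

\emph{(e)} Finally, insert the loose vertices $v_1,\dots,v_k$ of each group into its package $\Omega$. List descendants before ancestors. For one fixed $\Omega$, append to the list the loose vertices of the groups without a distinguished path.

Undo the junction $(zt\,|\,w\lambda)$ of $\Omega$. In the sequence $w,v_1,\dots,v_k,z$, pair a pendant edge at each term with the edge from the next term to its parent. Match the ends so that consecutive terms are joined by nodes. We call these letters \emph{insertions}, and the parents their targets.

Apart from the $1000$ designated blanks, each original cycle gives at most eight packages. This allows for a pure cycle to be packed in the next step. So there are fewer than $100$ other packages.

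\step{4}{HAIRS}

Treat $u$ and the bare cycle as two further groups. Let $S_i$ be the number of unused pendant edges outside $C$ at vertices of group $i$. Let $D_i$ be the number of its unused cycle edges that are neither handles nor sockets. These edges enter non-hosts. Put $S=\sum S_i$ and $D=\sum D_i$.

By construction, $D_i+S_i$ is the weight of group $i$ up to $O(1)$. (The junction at the bottom of a mixed path accounts for the term $-2$.) By (\ref{E:Surplus}), $D-S=2(r-\ell)+O(1)$.

For the original three groups, Step 1 now gives $D_i+S_i\le (D+S)/2+O(1)\le D$. The inequality $D_i+S_i\le D$ also holds for $u$, where $D_i=0$, and for the bare cycle, where $S_i=0$. It follows that
\[\sum_i\min(D_i,\,S-S_i)\ge S.\]
Indeed, if the minimum is $S-S_i$ for two indices, those two terms suffice. If this happens for exactly one index, the sum is $S-S_i+D-D_i$. If it never happens, the sum is $D$.

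We can lower any positive $D_i$ by one. Either add a preceding non-host to a unit, which creates a socket, or lengthen the interval of sockets in a pure cycle. Links are understood to be formed with the enlarged units. A pure cycle consisting entirely of sockets is packed. In this way arrange that $D=S$ and $D_i\le S-S_i$ for all $i$.

By Hall's theorem, we can now match each edge $y\to z$ counted by $D$ with an unused pendant edge $h\lambda$ from a \emph{different group}. Form the letters $(zy\,|\,h\lambda)$. We call the subtree entered through $hz$ a \emph{hair}. Every hair hangs from a vertex of $C$ or of a non-blank package.

\step{5}{FILLING THE SOCKETS}

Choose a terminal edge $e_0$ of $C$, and call the other edges of $C$ sockets. Let there be $k$ packages and $n$ sockets. Then $1000\le k<1100$, while $n\ge2(r-\ell)-O(1)$. Since $W$ has an odd number of edges, $n+k$ is even. We reduce $n$ to $k-2$.

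The sockets outside $C$ lie in at most $110$ strings, along axes of packages or in pure cycles. Take consecutive sockets of a string, and number the subtrees they join $0,1,2,\dots$. We use two patterns:
\[
\begin{array}{ll}
a=(01|32),\ b=(12|43): & 0\,a\,3\,b\,2\,a\,1\,b\,4;\\[2pt]
a=(01|34),\ b=(32|45),\ g=(12|56): & 0\,a\,3\,b\,4\,a\,1\,g\,5\,b\,2\,g\,6.
\end{array}
\]
Each replaces the string by the displayed path through the same subtrees. In both patterns $a$ and $b$ are nested. The first preserves the direction of each subtree. In the second, $g$ has one node on the axis of the interior of $b$ and the other outside that interior.

To remove ten sockets, apply the second pattern to the middle six and the first pattern to the other four. Any reversed subtree then lies inside a nested letter.

Remove ten sockets at most once, to make $n\equiv k-2\pmod 4$. Then remove four at a time until $n=k-2$. We can do this without emptying any string, since $400+4\cdot110<k-2$.

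Put all packages other than the designated blanks on edges of $C$. Use two blanks as $Y$ and $B$, and put the remaining blanks on the remaining sockets. Every edge is now paired, and every vertex is joined in $H$ to a hole. As $H$ has $2r+2$ vertices and $2r$ nodes, it has exactly two components. We have a standard diagram.

\step{6}{FINAL CHECKS}

By Lemma \ref{L:Rearrange}, we may change $e_0$, rearrange the packages on $C$, and exchange any blank with a blank on $C$. In particular, if a vertex under consideration lies in a blank, we may first move that blank to a convenient edge of $C$. We do this without further comment.

\emph{Letters from Step 5.} These are active by Lemma \ref{L:Rearrange}(1), except for $g$, which is active by Lemma \ref{L:Axis}.

\emph{Cuts, and junctions in packages.} A package other than an $\Omega$ is made from one cycle, and it carries no hair from that cycle's group. So each junction on its axis has its target outside it. Likewise, each cut has one node on the axis of a package and its other node outside that package. For the cut defining $\Omega$, and for the cut of Step 1, this was arranged in Step 3(a). Lemma \ref{L:Axis} applies to all these letters.

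\emph{Insertions.} If the target lies outside $\Omega$, apply Lemma \ref{L:Axis}. Otherwise the target is one of the following: a loose ancestor, a vertex of the distinguished path other than $w$, or a vertex in a hair hanging from one of the appended loose vertices. In each case it lies beyond the insertion's node on the axis, when $\Omega$ is read from $w$. So the letter is nested, and hence active.

\emph{Links and runs.} Consider the link $q_1$ entering a unit. Let $P$ be the package of that unit, and $P'$ the package of the preceding unit in the original cycle. These packages are different. If no run separates the two units, Lemma \ref{L:Axis} applies.

Otherwise, list the hairs of the run in reverse order as $M_2,\dots,M_m$, with entering letters $q_2,\dots,q_m$. On the first three edges of the group's arm, put $P$, a blank $X$, and $P'$, in that order. Direct $P$ so that the link enters the unit when read away from $u$. Take $e_0$ in another group. Put the other non-blank packages on edges neither on the arm nor below its first edge, and take $Y$ and $B$ blank.

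The first row now has the form $pUq_1ZbXbF$, with $P'$ in $F$. The hairs of this group hang from vertices of other groups, and so from $U$ or $T$. By Lemma \ref{L:Conveyor}(1), $q_1,\dots,q_m$ are active.

Next consider a junction in one of the hairs $M_i$. Its target is not on this cycle. So Lemma \ref{L:Conveyor}(2) applies unless $i=2$ and the target is a vertex of $C$ in $Z$. In that case a piece is attached below the first edge of the arm. The group then has depth at least four, so the arm has four edges. Use its last three edges instead. This removes the target from $Z$, and the lemma applies.

\emph{Pure cycles.} Let $q_1$ enter the hair formed by the interval of sockets. If this is the cycle's only hair, then $q_1$ is nested, and Lemma \ref{L:Axis} applies to the junctions on its axis.

Otherwise let $b$ be the letter at a remaining socket of this hair, and list the other hairs in reverse order. Lemma \ref{L:Conveyor} applies to all their entering letters. It also applies to all junctions not reversed in Step 5, since their targets lie outside this cycle's hairs. A reversed junction lies on the axis inside a nested letter of Step 5, so Lemma \ref{L:Axis} applies to it.

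Every letter is active. This proves Proposition \ref{P:Build}.

\noindent QED.

\section{Unachievable Ideal Whitehead Graphs}\label{S:Un}

\noindent\emph{Proof of Theorem \ref{T:Euler}}: By Lemma \ref{L:Para} and Proposition \ref{P:Count}, it suffices to rule out a graph all of whose vertices have valence two. Such a graph has as many edges as vertices in each component. By (F1), this contradicts the first assertion of the next lemma.

\noindent QED.

\begin{lem}\label{L:Path}
Let $\phi$ be parageometric, and let the components of $IW(\phi)$ have $E_1,\dots,E_k$ edges. Then $\sum(E_i-2)\le2r-3$. Moreover, $IW(\phi)$ is not a path.
\end{lem}

\begin{pf}
For a long leaf path $J$ in $\tilde G$, let $K(J)$ be the image under $\mathcal Q$ of the leaves containing $J$. It is compact. It is also uncountable, since $\mathcal Q$ is finite-to-one.

We claim that $K(J)$ is connected. A locally constant function on $K(J)$ pulls back to a function of a bounded extension of $J$. By $(*)$, two choices for the outermost edge of that extension are realized by asymptotic leaves, which have the same image. So the function does not depend on that edge. By induction it is constant. Thus $K(J)$ is a nondegenerate subtree.

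If no leaf contains both $J$ and $J'$, then $K(J)\cap K(J')$ is countable by (F3), and so has at most one point. Let $x$ be the image of a component of $\tilde A$. Small neighborhoods of different leaves of this component therefore occupy different directions at $x$. Distinct components of $IW(\phi)$ give distinct orbits of points $x$. Since $\phi^{-1}$ is ageometric, (F1) applied to $\phi^{-1}$ gives the first assertion.

Suppose that $IW(\phi)$ is a path. It has $2r-1$ edges, so equality holds. Hence the orbit of $x$ contains every branch point of $T_-$, and each of the $2r-1$ leaves accounts for exactly one direction at $x$.

Two edges of a component of $\tilde A$ without a common vertex overlap in a segment of bounded length. Fix a length exceeding this bound. A path $J$ of that length lies in at most two leaves of any component. So $K(J)$ has no branch point and is an arc.

Toward its tip, the leaf of a pendant edge contains infinitely many translates of one such $J$ that lie in no other leaf of its component. For each of these translates, $x$ is an endpoint of the corresponding arc. Since the action is free, $K(J)$ has infinitely many endpoints. This is a contradiction.
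\end{pf}

\section{Achievable Connected Ideal Whitehead Graphs}\label{S:Ach}

\noindent\emph{Proof of Theorem \ref{T:Main}}: A connected achieved graph has $2r$ vertices by (F1). By Theorem \ref{T:Euler}, it is a tree with at most $r$ tips. By Lemma \ref{L:Path}, it has at least three. This proves (1).

Part (2) follows from Propositions \ref{P:Build} and \ref{P:Loop}.

Necessity in (3) follows from Lemma \ref{L:Para} and Proposition \ref{P:Count}(2). For sufficiency, let $W$ be a corona with $2r$ vertices, and root it at a non-pendant edge $yy'$. Split the internal vertices into the two classes of the bipartition. List them as $v_1,\dots,v_k=y$ and $v'_1,\dots,v'_{k'}=y'$.

For $j<k$, pair the edge from $v_j$ to its parent with the pendant edge at $v_{j+1}$, creating the node $v_jv_{j+1}$. Do the same in the other class. Finally, form $(dy'\,|\,v_1\lambda)$ and $(d'y\,|\,v'_1\lambda')$, where $\lambda,\lambda'$ are the tips at $v_1,v'_1$.

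The rows are the paths $d,v_1,\dots,v_k$ and $d',v'_1,\dots,v'_{k'}$, with tips attached. Every letter is straight, because the parent of a vertex lies in the other class. The twists at the two holes run along these two paths. By Lemma \ref{L:Interrupt}, every letter is active. Since $r\ge3$, the tree $W$ is not a path, and Proposition \ref{P:Loop} shows that it is achieved.

\noindent QED.

\section*{References}
\begin{description}
\item[{[BFH97]}] M. Bestvina, M. Feighn, M. Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. 7 (1997).
\item[{[BH92]}] M. Bestvina, M. Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. 135 (1992).
\item[{[BL09]}] C. Boissy, E. Lanneau, \emph{Dynamics and geometry of the Rauzy--Veech induction for quadratic differentials}, Ergodic Theory Dynam. Systems 29 (2009).
\item[{[CH12]}] T. Coulbois, A. Hilion, \emph{Botany of irreducible automorphisms of free groups}, Pacific J. Math. 256 (2012).
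\item[{[CHL08]}] T. Coulbois, A. Hilion, M. Lustig, \emph{$\mathbb R$-trees and laminations for free groups II: the dual lamination of an $\mathbb R$-tree}, J. London Math. Soc. 78 (2008).
\item[{[CL15]}] T. Coulbois, M. Lustig, \emph{Index realization for automorphisms of free groups}, arXiv:1506.04536.
\item[{[CM17]}] T. Coulbois, M. Minervino, \emph{Tree substitutions and Rauzy fractals}, arXiv:1711.03535.
\item[{[DN90]}] C. Danthony, A. Nogueira, \emph{Measured foliations on nonorientable surfaces}, Ann. Sci. \'Ecole Norm. Sup. 23 (1990).
\item[{[DP21]}] F. Dolce, D. Perrin, \emph{Eventually dendric shift spaces}, Ergodic Theory Dynam. Systems 41 (2021).
\item[{[GhL22]}] F. Gheeraert, J. Leroy, \emph{$S$-adic characterization of minimal dendric shifts}, preprint (2022).
\item[{[GJLL98]}] D. Gaboriau, A. Jaeger, G. Levitt, M. Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. 93 (1998).
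\item[{[GL95]}] D. Gaboriau, G. Levitt, \emph{The rank of actions on $\mathbb R$-trees}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995).
\item[{[HM07]}] M. Handel, L. Mosher, \emph{Parageometric outer automorphisms of free groups}, Trans. Amer. Math. Soc. 359 (2007).
\item[{[HM11]}] M. Handel, L. Mosher, \emph{Axes in outer space}, Mem. Amer. Math. Soc. 213 (2011).
\item[{[Ka14]}] I. Kapovich, \emph{Algorithmic detectability of iwip automorphisms}, Bull. London Math. Soc. 46 (2014).
\item[{[KL14]}] I. Kapovich, M. Lustig, \emph{Invariant laminations for irreducible automorphisms of free groups}, Q. J. Math. 65 (2014).
\item[{[LL03]}] G. Levitt, M. Lustig, \emph{Irreducible automorphisms of $F_n$ have north-south dynamics on compactified outer space}, J. Inst. Math. Jussieu 2 (2003).
\item[{[MS93]}] H. Masur, J. Smillie, \emph{Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms}, Comment. Math. Helv. 68 (1993).
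\item[{[Pf12]}] C. Pfaff, \emph{Constructing and classifying fully irreducible outer automorphisms of free groups}, arXiv:1205.5320.
\item[{[Pf13]}] C. Pfaff, \emph{Ideal Whitehead graphs in $Out(F_r)$ II: the complete graph in each rank}, arXiv:1301.6645.
\item[{[Pf15]}] C. Pfaff, \emph{Ideal Whitehead graphs in $Out(F_r)$ IV: building ideal Whitehead graphs in higher ranks and ideal Whitehead graphs with cut vertices}, arXiv:1511.08933.
\item[{[Ra79]}] G. Rauzy, \emph{\'Echanges d'intervalles et transformations induites}, Acta Arith. 34 (1979).
\end{description}

\end{document}
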